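# How Well Can the On-Users Be Chosen in a Multi-Antenna Broadcast Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $L$ antennas serves $s$ out of $m$ users by zero forcing based on finite rate feedback, where $s$, $m$ and the feedback rate are proportional to $L$. Dai, Liu, Rider and Gao chose the on-users without looking at the channels and left open how much exhaustive search would add. We show that it adds $\Theta(\sqrt L)$ to the throughput. Our main result determines how much of this gain is available to *robust* schedulers, whose decisions change little when a few users' reports are altered. Their optimal gain is $\sqrt L$ times the value of a one-dimensional control problem. The converse allows unlimited computation, and the limit is approached by a scheduler using $O(L^3\log L)$ operations. When there are many users per antenna, or when $s/L$ is close to one, exhaustive search is strictly better than every robust scheduler and every greedy rule.

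## I. Introduction

A base station that has more users than it wishes to serve must choose among them. Under zero forcing, the rate of each user depends on all the other on-users, so this choice is a combinatorial problem.

Two regimes have been studied. In the first, $L$ is fixed and $m\to\infty$. Nearly orthogonal users are then plentiful, and random beams [2] or greedy selection [3], [4] attain the optimal growth rate. In the second, $m$ and $L$ are comparable. Dai, Liu, Rider and Gao [1] found the best *number* of on-users in this regime. They chose the on-users independently of the channel realization, because the optimal choice appears to need exhaustive search, and they left the resulting loss open. Channel hardening [5] suggests that the loss per antenna is small, and later large system analyses [6], [7] also use channel-independent selection. Efficient rules have been evaluated by simulation [8], [9], and analytically for two on-users [10]. To our knowledge, no optimality theorem for an efficient scheduler is known in this regime at the scale of the selection gain.

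This paper proves the following.

- Exhaustive search gains $\Theta(\sqrt L)$, even when it is given the true channels. This answers the question of [1] for homogeneous users.
- The largest gain of a robust scheduler is $(\lambda\mathcal E+o(1))\sqrt L$. The factor $\lambda$ is elementary, and $\mathcal E$ depends only on $s/L$ and $m/L$.
- This limit is approached at the cost of computing $O(\log L)$ zero forcing precoders.
- Robust schedulers and greedy rules fall short of exhaustive search when $m/L$ is large. As $s/L\to1$, they obtain a vanishing fraction of its gain.

The approach comes from the theory of Gaussian spin glasses. Incremental algorithms for those models are due to Subag [11], Montanari [12], and El Alaoui, Montanari and Sellke [13]. Our control problem is a version of the one in [13]. Huang and Sellke [14], [15] proved matching barriers by running an algorithm on a tree of correlated instances, extending the overlap gap method [16]. Our converse uses their branching idea.

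Those theorems do not apply here, because the throughput is not a Gaussian process and its randomness is attached to the users. We therefore give direct proofs. They branch by resampling users, and they use Gaussian comparison in the style of [17]–[19]. The algorithm is analyzed through the averaged law of its trajectory, an idea familiar from spin glass dynamics [20].

The results concern zero forcing with equal powers and homogeneous users. The converses cover robust schedulers and greedy rules. They are not lower bounds against all polynomial time algorithms.

## II. System Model

We use the model of [1] with equal path losses and feedback rates. The channels $\mathbf h_1,\dots,\mathbf h_m$ are independent $\mathcal{CN}(0,\mathbf I_L)$ vectors. User $i$ has an independent codebook of $2^R$ independent isotropic unit vectors. It reports the codeword $\mathbf p_i$ that maximizes $|\mathbf h_i^\dagger\mathbf p_i|$. The reports $\mathbf P=[\mathbf p_1\cdots\mathbf p_m]$ are thus independent and isotropic.

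For a set $J$ of fewer than $L$ users, put
$$\mathbf G_J=\mathbf P_J^\dagger\mathbf P_J,\qquad \mathbf V_J=\mathbf P_J\mathbf G_J^{-1}.$$
If $A$ is the set of $s$ on-users, the zero forcing beams $\mathbf q_i$ are the normalized columns of $\mathbf V_A$. At signal-to-noise ratio (SNR) $\rho$, the throughput in nats is
$$\mathcal I(A)=\sum_{i\in A}\log\Big(1+\frac{S_i}{1+I_i}\Big),$$
$$S_i=\frac\rho s|\mathbf h_i^\dagger\mathbf q_i|^2,\qquad I_i=\frac\rho s\sum_{j\in A\setminus i}|\mathbf h_i^\dagger\mathbf q_j|^2 .$$

A *scheduler* is a map $A(\mathbf P,\sigma)$ with $|A|=s$, where $\sigma$ is an independent random seed. Its *gain* is
$$G=\mathrm E\,\mathcal I(A)-\bar{\mathcal I},\qquad \bar{\mathcal I}=\mathrm E\,\mathcal I(\{1,\dots,s\}).$$
Here $\bar{\mathcal I}$ is the throughput of the rule in [1]. Let $G^*$ be the largest gain of any scheduler, which exhaustive search attains. Let $G^\circ=\mathrm E\max_A\mathcal I(A)-\bar{\mathcal I}$ be the gain when the search also knows the true channels.

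We consider two classes of schedulers, each a sequence indexed by $L$.

**Robust schedulers.** There are $K_L\to\infty$, $\epsilon_L\to0$, and sets $\mathcal G_L$ of probability tending to one, such that
$$|A(\mathbf P,\sigma)\,\triangle\,A(\mathbf P',\sigma)|\le\epsilon_LL$$
whenever $(\mathbf P,\sigma),(\mathbf P',\sigma)\in\mathcal G_L$ and $\mathbf P,\mathbf P'$ differ in at most $K_L\sqrt L$ columns. Thus, among typical inputs, altering slightly more than $\sqrt L$ reports does not overturn a positive fraction of the schedule. There is no restriction on computation.

**Greedy rules.** Users are added in batches of prescribed sizes $o(L)$. Each round adds the batch with the largest score, with ties broken in a fixed order. The score is any function of the indices and reports of that batch and of the users already chosen. The usual greedy metrics [3], [8], applied to the reports and run until $s$ users are on, have this form with batches of size one.

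## III. Asymptotic Analysis

Throughout, $\rho>0$ is fixed and
$$s/L\to\alpha\in(0,1),\qquad m/L\to\beta\in(\alpha,\infty),\qquad R/L\to\bar r\in(0,\infty).$$
Define
$$\eta=\frac{\rho(1-2^{-\bar r})}{1+\rho2^{-\bar r}},\qquad \lambda=\frac{\eta(1-\alpha)}{\alpha+\eta(1-\alpha)},\qquad \xi(u)=\frac{u}{(1-u)^2}-u=\sum_{p\ge2}pu^p .$$
By [1], $\bar{\mathcal I}/L\to\alpha\log(1+\eta(1-\alpha)/\alpha)$.

### A. The Scheduling Objective

For $|J|<L$, let
$$F(J)=|J|\Big(1-\frac1L\Big)-\Big(1-\frac{|J|}L\Big)\operatorname{tr}\mathbf G_J^{-1}.$$

**Proposition 1.** $\ \mathrm E\max_{|A|=s}\big|\mathrm E[\mathcal I(A)\mid\mathbf P]-\bar{\mathcal I}-\lambda F(A)\big|=o(\sqrt L)$.

Hence every scheduler satisfies $G=\lambda\,\mathrm EF(A)+o(\sqrt L)$. The SNR and the feedback rate enter only through $\lambda$.

### B. Exhaustive Search

Let $\phi$ be the standard normal density, and define $z_0$ by $\int_{z_0}^\infty\phi=\alpha/\beta$.

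**Theorem 1.** Both $G^*$ and $G^\circ$ are $\Theta(\sqrt L)$, and
$$\frac{\beta\phi(z_0)}{\alpha}\sqrt{\alpha\xi(\alpha)}-o(1)\le\frac{G^*}{\lambda\sqrt L}\le\sqrt{2\log\frac{e\beta}{\alpha}}\,\sqrt{\alpha\xi(\alpha)}+o(1).$$

Both bounds are asymptotic to $\sqrt{2\alpha\xi(\alpha)\log\beta}$ as $\beta\to\infty$. Proposition 1 and Theorem 1 are proved in Appendix C.

### C. The Limit of Robust Scheduling

Put $T=\xi'(\alpha)$. Consider a filtration $(\mathcal H_t)$, a standard $(\mathcal H_t)$-Brownian motion $B$, and a random variable $\chi\in\{0,1\}$. Write $M_t=\mathrm E[\chi\mid\mathcal H_t]$. Call this system *feasible* if
$$\beta\,\mathrm E\chi=\alpha,\qquad \beta\,\mathrm EM_{\xi'(u)}^2\ge u\quad(0\le u\le\alpha).\tag{1}$$
The case $u=\alpha$ forces $M_T=\chi$. Define
$$\mathcal E(\alpha,\beta)=\sup_{\text{feasible}}\ \beta\,\mathrm E[\chi B_T].$$

One may read $B$ as the evolving score of a typical user, and $M$ as its current probability of being turned on. A user's score depends on who else is on. Condition (1) says that score variance $\xi'(u)$ becomes available only after an amount $u$ of the schedule has been decided.

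**Theorem 2 (main result).**

1. Every robust scheduler satisfies $\limsup G/\sqrt L\le\lambda\,\mathcal E(\alpha,\beta)$.
2. For every $\epsilon>0$ there is a robust scheduler that uses $O(L^3\log L)$ operations and satisfies $\liminf G/\sqrt L\ge\lambda\,\mathcal E(\alpha,\beta)-\epsilon$. It does not depend on $\rho$ or $\bar r$.

The scheduler is described in Section IV. The two parts are proved in Appendices D and E.

### D. The Gap to Exhaustive Search

**Theorem 3.**

1. For fixed $\alpha$, as $\beta\to\infty$,
$$\mathcal E(\alpha,\beta)=(1+o(1))\sqrt{2\log\beta}\int_0^\alpha\sqrt{\xi'(u)}\,du .$$
2. For fixed $\beta>1$, as $\alpha\to1$, $\ \mathcal E(\alpha,\beta)=O\big((1-\alpha)^{-3/4}\big)$.
3. In both limits, the same expressions bound $\limsup_L G/(\lambda\sqrt L)$ from above, uniformly over greedy rules.

The proof is in Appendix F. By Theorems 1–3, the fraction of $G^*$ available to robust schedulers tends, as $\beta\to\infty$, to
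$$\frac{\int_0^\alpha\sqrt{\xi'(u)}\,du}{\sqrt{\alpha\,\xi(\alpha)}}<1,$$
where strictness follows from the Cauchy–Schwarz inequality. This fraction is about $0.87$ at $\alpha=0.5$ and $0.60$ at $\alpha=0.9$. It tends to $2\sqrt2/3$ as $\alpha\to0$, a ratio also found in the large submatrix problem [21]. The integral has the form of the algorithmic threshold of the continuous random energy model [22].

A gap also occurs for every $\beta>1$. As $\alpha\to1$, the lower bound of Theorem 1 has order $(1-\alpha)^{-1}$, so the available fraction tends to zero. This limit is relevant because the optimal $\alpha$ of [1] tends to one as $\eta\to\infty$.

## IV. Scheduler Design

### A. Offline Step

Fix $\epsilon\in(0,1)$ and a feasible system of value at least $\mathcal E-\epsilon$. Starting from $t_0=0$, set
$$u_j=\beta\,\mathrm EM_{t_j}^2,\qquad t_{j+1}=\xi'(u_j)/(1-\epsilon).$$
We have $t_1>0$, and (1) gives $t_{j+1}\ge t_j/(1-\epsilon)$ while $t_j\le T$. So there is a first $n$ with $t_n\ge T$.

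In this section and Appendix E, write $M_j$ for $M_{t_j}$, so that $M_n=\chi$. Put $u_{-1}=0$. The increment $\Delta_j=\sqrt{1-\epsilon}\,(B_{t_j}-B_{t_{j-1}})$ is independent of the past and has variance
$$\tau_j=\xi'(u_{j-1})-\xi'(u_{j-2})>0\qquad(1\le j\le n).$$

Let $\ell$ be a centered logistic density of small scale. Let $\Theta_j$ be the increasing map that carries $\mathcal N(0,\tau_j)*\ell$ to $\mathcal N(0,\tau_j)$.

### B. Online Step

Write $\langle v,w\rangle=L^{-1}\sum_iv_iw_i$ and $\partial_iF(J)=F(J\cup i)-F(J\setminus i)$. The scheduler keeps a vector $x^j\in[0,1]^m$ of tentative probabilities. The entries of $x^0$ are independent copies of $M_0$, and $x^{-1}=d^{-1}=0$. For $j=1,\dots,n$ it does the following.

1. **Score the users.** Draw $k=\lceil\log L\rceil$ trial sets $J^{j-1,1},\dots,J^{j-1,k}$, each containing user $i$ independently with probability $x_i^{j-1}$. Compute
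$$d_i^{j-1}=\frac{\sqrt L}{k}\sum_{a=1}^k\partial_iF(J^{j-1,a}).$$
A trial set with more than $(1+\alpha)L/2$ users contributes zero.

2. **Extract the new information.** With $y^l=x^l-x^{l-1}$ and a fresh $\zeta^j\sim\mathcal N(0,I_m)$, put
$$\Lambda_jv=\sum_{l=0}^{j-1}\frac{\langle y^l,v\rangle}{u_l-u_{l-1}}\,y^l,\qquad z^j=(I-\Lambda_j)(d^{j-1}-d^{j-2})+\sqrt{\tau_j}\,\Lambda_j\zeta^j.$$

3. **Update each user.** Add independent noise of density $\ell$ to $z_i^j$ to obtain $\omega_i^j$. Draw $x_i^j$ from the conditional law of $M_j$ given $M_l=x_i^l$ for $l<j$ and $\Delta_l=\Theta_l(\omega_i^l)$ for $l\le j$.

Finally it turns on $\{i:x_i^n=1\}$, adding or removing users as needed to reach size $s$.

By (4) below, all scores for one trial set cost $O(L^3)$ operations. The total is $O(L^3\log L)$, counting each call to a fixed scalar map or sampler as one operation. The constant depends on $\epsilon$.

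## V. Conclusion

When users and antennas are comparable in number, choosing the on-users is worth order $\sqrt L$ in throughput. The part available to robust schedulers is exactly $\lambda\mathcal E\sqrt L$ to leading order, and nearly cubic time suffices to approach it. With many users or a heavy load, exhaustive search gains strictly more, but no scheduler that matches it can be robust or greedy. Whether some other polynomial time scheduler can exceed $\lambda\mathcal E\sqrt L$ remains open.

## Appendix

Constants $C,c>0$ do not depend on $L$. "With high probability" means with probability tending to one. A set $J$ is *small* if $|J|\le(1+\alpha)L/2$. We write $|v|^2=\langle v,v\rangle$, $\|v\|_1=\sum_i|v_i|$, and $\partial_vF=\sum_iv_i\partial_iF$.

### A. Gaussian Comparison

A function $f$ of a standard real Gaussian vector $Z$ is *regular* if
$$\|\nabla f\|\le C,\qquad\|\nabla^2f\|_{\rm op}\le C/L,\qquad\mathrm Ef=o(1).$$
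For families, these bounds are uniform. By Gaussian concentration, the maximum of $|f|$ over $e^{O(L)}$ regular functions has $L^2$ norm $O(\sqrt L)$. Events of probability $o(1)$ therefore contribute $o(\sqrt L)$ to the expectations below.

**Lemma 1.**

(a) Let $f_1,\dots,f_N$ be regular, with $N=e^{O(L)}$, and let $(\gamma_a)$ be centered Gaussian. Suppose $\mathrm E(f_a-f_b)^2\le\mathrm E(\gamma_a-\gamma_b)^2+\delta$ for all $a,b$. Then, for any constants $\nu_a$,
$$\mathrm E\max_a(f_a-\nu_a)\le\mathrm E\max_a(\gamma_a-\nu_a)+\sqrt{\delta\log N}+o(\sqrt L).$$
The same holds with $f$ and $\gamma$ interchanged.

(b) Let $N=O(L)$, and suppose that $f_v=v_0f_0+L^{-1/2}\sum_{r=1}^Nv_rz_r$ is regular for $v\in[-1,1]^{N+1}$. Let $(\hat f_0,\hat z)$ be centered Gaussian and define $\hat f_v$ likewise. Suppose $|\operatorname{Cov}(f_v,f_w)-\operatorname{Cov}(\hat f_v,\hat f_w)|\le\delta\le1$ for all such $v,w$. If $|\theta|,|\varphi_r'|,|\varphi_r''|\le K$, then
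$$\mathrm E\,e^{\theta\sqrt Lf_0+\sum_r\varphi_r(z_r)}\le e^{(K^2+K)(\delta+o(1))L}\;\mathrm E\,e^{\theta\sqrt L\hat f_0+\sum_r\varphi_r(\hat z_r)}.$$

*Proof.* We may center all the functions. With $Z'$ an independent copy of $Z$, put
$$\Gamma(f,g)=\int_0^1\nabla g(Z)\cdot\mathrm E_{Z'}\nabla f\big(tZ+\sqrt{1-t^2}Z'\big)\,dt .$$
The Gaussian covariance identity gives
$$\mathrm E[f\,\psi(g_1,\dots,g_N)]=\sum_b\mathrm E[\Gamma(f,g_b)\,\partial_b\psi].$$
In particular, $\mathrm E\Gamma(f,g)=\operatorname{Cov}(f,g)$. For regular $f,g$, the function $\Gamma(f,g)$ is $O(1/L)$-Lipschitz. So $\mathrm E\max|\Gamma-\mathrm E\Gamma|=O(L^{-1/2})$ over any $e^{O(L)}$ pairs.

(a) Let $\psi(x)=\theta^{-1}\log\sum_ae^{\theta(x_a-\nu_a)}$. Its Hessian is $\theta(\operatorname{diag}w-ww^{\mathsf T})$ for a probability vector $w$. Hence
$$\frac d{dt}\mathrm E\psi\big(\sqrt tf+\sqrt{1-t}\,\gamma\big)=\frac12\sum_{a,b}\mathrm E\big[\partial_{ab}\psi\,(\Gamma(f_a,f_b)-\mathrm E\gamma_a\gamma_b)\big]\le\theta\Big(\frac\delta4+O(L^{-1/2})\Big).$$
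Since $\psi$ exceeds the maximum by at most $\theta^{-1}\log N$, optimizing $\theta$ proves the claim. The reverse comparison is the same.

(b) Interpolate as in (a). Put $D(v,w)=\Gamma(f_v,f_w)-\operatorname{Cov}(\hat f_v,\hat f_w)$. The derivative of the logarithm of the expectation is the mean, under the exponentially tilted law, of
$$\frac L2\Big(D(v,v)+\sum_r\varphi_r''\,D(e_r,e_r)\Big),\qquad v=(\theta,\varphi_1',\dots,\varphi_N').$$
Let $D^*$ be the maximum of $|D|$ over pairs of sign vectors. The sum over $r$ is the average of $D((\varepsilon_r\varphi_r'')_r,(\varepsilon_r)_r)$ over independent signs $\varepsilon_r$. The bracket is therefore at most $(K^2+K)D^*$.

The function $D^*$ is $O(1/L)$-Lipschitz and has mean at most $\delta+O(L^{-1/2})$. The exponent is $O(\sqrt L)$-Lipschitz in the underlying Gaussians. By the logarithmic Sobolev inequality, the tilt has relative entropy $O(L)$. By the entropy inequality, it raises the mean of $D^*$ by at most $O(L^{-1/2})$. ∎

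In particular, for regular $f$ and fixed $\theta$,
$$\log\mathrm Ee^{\theta\sqrt Lf}\le\tfrac12\theta^2L\operatorname{Var}f+o(L).\tag{2}$$

### B. Properties of the Objective

Write $\mathbf p_i=\mathbf x_i/\|\mathbf x_i\|$, where $\mathbf X$ has independent $\mathcal{CN}(0,1/L)$ entries. Let $Z$ list their standardized real and imaginary parts.

**Lemma 2.** There is an event $\Omega$, with $\Pr(\Omega^c)\le e^{-cL}$, on which $\|\mathbf G_J^{-1}\|\le C$ for all small $J$. For small $J$ and $\|v\|_\infty\le1$, the variables $F(J)$ and $\partial_vF(J)$ can be modified off $\Omega$ so that they are regular. The modification is linear in $v$, and its supremum is exponentially small in $L^2$. It leaves $F(J)$ a symmetric function of the users in $J$.

*Proof.* Let $\mathbf W=\mathbf X_J^\dagger\mathbf X_J$ and $b=L-|J|+1$. For a unit vector $\mathbf e$, the variable $L/(\mathbf e^\dagger\mathbf W^{-1}\mathbf e)$ has the Gamma$(b)$ law. A $1/4$-net gives
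$$\Pr(\|\mathbf W^{-1}\|>t)\le81^{|J|}\big(2eL/(bt)\big)^b.\tag{3}$$
Take a union bound over the sets with at most $(1+\alpha)L/2+1$ users. It shows that $\max_J\|\mathbf G_J^{-1}\|$ has bounded moments of each fixed order, and is bounded outside an exponentially unlikely event. Let $\Omega$ require this bound, together with $\|\mathbf X\|\le C$ and $1/2\le\|\mathbf x_i\|\le2$ for all $i$.

Let $\mathcal M$ be the class of matrix functions $\mathbf Q(\mathbf X)$ of dimension $O(L)$ such that, for every direction $\mathbf E$,
$$\|\mathbf Q\|_{\rm op}\le C,\qquad\|D\mathbf Q[\mathbf E]\|_{\rm F}\le C\|\mathbf E\|_{\rm F},\qquad\|D^2\mathbf Q[\mathbf E,\mathbf E]\|_{\rm tr}\le C\|\mathbf E\|_{\rm F}^2 .$$
This class is closed under sums, products, adjoints, submatrices and diagonal parts. It is also closed under $\mathbf Q\mapsto\varphi(\mathbf Q)$ for Hermitian $\mathbf Q$ and $\varphi\in C_c^\infty$. To see this, write $\varphi(\mathbf Q)=\int\hat\varphi(t)e^{it\mathbf Q}dt$ and differentiate by Duhamel's formula.

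The last argument needs no bound on $\|\mathbf Q\|_{\rm op}$, so it applies to the Hermitian dilations of $\mathbf X$ and $\mathbf X_J$. Hence $\mathbf X$, $\mathbf P$, $\mathbf G_J^{-1}$, $\mathbf V_J$ and $\boldsymbol\Pi_J=\mathbf V_J\mathbf P_J^\dagger$ agree on $\Omega$ with members of $\mathcal M$. The last three can be built from $\mathbf X_J$ alone.

Block inversion gives
$$\operatorname{tr}\mathbf G_{J\cup i}^{-1}-\operatorname{tr}\mathbf G_{J\setminus i}^{-1}=\begin{cases}\dfrac{1+\|\mathbf V_J^\dagger\mathbf p_i\|^2}{1-\mathbf p_i^\dagger\boldsymbol\Pi_J\mathbf p_i},&i\notin J,\\[2ex] [\mathbf G_J^{-2}]_{ii}/[\mathbf G_J^{-1}]_{ii},&i\in J.\end{cases}\tag{4}$$
The denominators are bounded below on $\Omega$. So on $\Omega$, each of $F(J)$ and $\partial_vF(J)$ equals a constant plus the real trace of a member of $\mathcal M$. In the variable $Z$, such a trace has gradient $O(1)$ and Hessian $O(1/L)$. The moment bounds from (3) control the modification. The unmodified means are zero, as the next proof shows. ∎

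**Lemma 3.** Uniformly over small $J,K$ and bounded $v,w$, with $u=|J\cap K|/L$,
$$\begin{aligned}\operatorname{Cov}(F(J),F(K))&=\xi(u)+o(1),\\ \operatorname{Cov}(F(J),\partial_wF(K))&=\xi'(u)\langle w,1_J\rangle+o(1),\\ \operatorname{Cov}(\partial_vF(J),\partial_wF(K))&=\xi'(u)\langle v,w\rangle+\xi''(u)\langle v,1_K\rangle\langle w,1_J\rangle+o(1).\end{aligned}$$

Covariances of the first kind are known for overlapping Wishart matrices [23]. Here a direct calculation is available.

*Proof.* Work with the unmodified $F$. Let $|J|=j$, $i\notin J$, $b=L-j$, and $\mathbf N=\boldsymbol\Pi_J+\mathbf V_J\mathbf V_J^\dagger$. Given $\mathbf P_J$, the first case of (4) is distributed as $1+\mathbf g^\dagger\mathbf N\mathbf g/Y$, where $\mathbf g\sim\mathcal{CN}(0,\mathbf I)$ and $Y\sim\text{Gamma}(b)$ are independent. It follows that
$$\mathrm E[\partial_iF(J)\mid\mathbf P_J]=0,\qquad\mathrm E[\partial_iF(J)^2\mid\mathbf P_J]=\frac{(b-1)\operatorname{tr}\mathbf N^2+(\operatorname{tr}\mathbf N)^2}{L^2(b-2)}.$$
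Thus $F$ is a centered martingale as users are added. Consequently $\operatorname{Cov}(F(J),F(K))=c_0(|J\cap K|)$, where $c_0(j)=\operatorname{Var}F(J)$.

Let $c_r$ denote the $r$-th forward difference of $c_0$. If $j/L\to u<1$, the Marchenko–Pastur law and (3) give, in $L^2$,
$$L^{-1}\operatorname{tr}\mathbf G_J^{-1}\to\frac u{1-u},\qquad L^{-1}\operatorname{tr}\mathbf G_J^{-2}\to\frac u{(1-u)^3}.$$
Therefore
$$Lc_1(j)\to u+\frac{2u}{1-u}+\frac{u+u^2(2-u)^2}{(1-u)^3}=\frac{1+u}{(1-u)^3}-1=\xi'(u),$$
and summation gives $c_0(j)\to\xi(u)$.

Hoeffding's decomposition and the martingale property give $c_0(j)=\sum_p\binom jp\sigma_p^2$, with $\sigma_p$ independent of $j$. So every $c_r$ is nonnegative and nondecreasing. It follows by induction that $c_r=O(L^{-r})$ when $j/L$ stays away from one. The bound on $c_3$ now yields $L^2c_2(j)\to\xi''(u)$.

Finally, differencing $c_0(|J\cap K|)$ gives
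$$\operatorname{Cov}(F(J),\partial_iF(K))=1_{i\in J}\,c_1,\qquad \operatorname{Cov}(\partial_iF(J),\partial_lF(K))=\begin{cases}c_1,&i=l,\\ 1_{i\in K}1_{l\in J}\,c_2,&i\ne l.\end{cases}$$
The arguments of $c_1,c_2$ are within two of $|J\cap K|$. Summing proves the lemma. ∎

From now on $F$ denotes the modified function, set to zero on sets that are not small.

Fix $\delta>0$. With high probability,
$$|F(J)-F(K)|+|\partial_vF(J)-\partial_wF(K)|\le C\sqrt{\delta L}\tag{5}$$
for all small $J,K$ with $|J\triangle K|\le\delta L$ and all $v,w\in[-1,1]^m$ with $\|v-w\|_1\le\delta L$. Indeed, $F(J)-F(K)$, $\partial_vF(J)-\partial_vF(K)$ and $\partial_{v-w}F(K)$ all have variance $O(\delta)+o(1)$. By linearity it suffices to treat $e^{O(L)}$ extreme points, and (2) with a union bound applies.

### C. Proofs of Proposition 1 and Theorem 1

By unitary invariance, up to a phase,
$$\mathbf h_i=\|\mathbf h_i\|\big(\sqrt{1-D_i}\,\mathbf p_i+\sqrt{D_i}\,\mathbf w_i\big).$$
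Given $\mathbf P$, the variables $\|\mathbf h_i\|$, $D_i$ and $\mathbf w_i$ are all independent, and $\mathbf w_i$ is uniform on the unit sphere of $\mathbf p_i^\perp$. From $\Pr(D_i>t)=(1-t^{L-1})^{2^R}$ we obtain
$$\Pr\big(|D_i-2^{-R/(L-1)}|>t\big)\le2e^{-(L-1)t}.$$
Combine this with concentration of $\|\mathbf h_i\|$ and concentration on the sphere. It follows that, given $\mathbf P$, every $O(1)$-Lipschitz function of $\mathbf h_i/\sqrt L$ is sub-Gaussian with variance proxy $O(1/L)$. On $\Omega$, this applies to $\sqrt{S_i}$, to $\sqrt{I_i}$, and to the rate of user $i$.

Let $\bar D=\mathrm ED_i$ and $g_i=[\mathbf G_A^{-1}]_{ii}\ge1$. Then
$$\mathrm E[S_i\mid\mathbf P]=\frac{\rho L(1-\bar D)}{s\,g_i}+O(1/L),\qquad\mathrm E[I_i\mid\mathbf P]=\frac{\rho L\bar D(s-1)}{s(L-1)}.$$
The rate has bounded second derivatives in $(S_i,I_i)$. So, uniformly on $\Omega$,
$$\mathrm E[\mathcal I(A)\mid\mathbf P]=\sum_{i\in A}\log(1+\kappa_L/g_i)+O(1),\qquad\kappa_L\to\eta/\alpha .$$

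The variable $1/g_i$ has the Beta$(L-s+1,s-1)$ law. Hence $g_i$ has mean $\bar g=(L-1)/(L-s)$ and variance $O(1/L)$. By the proof of Lemma 2, $(g_i)_{i\in A}$ agrees on $\Omega$ with an $O(L^{-1/2})$-Lipschitz function of $Z$. Gaussian concentration and a union bound give
$$\mathrm E\max_A\sum_{i\in A}(g_i-\bar g)^2=O(1).$$
Now expand the logarithms about $\bar g$. Since $F(A)=-(1-s/L)\sum_i(g_i-\bar g)$ on $\Omega$, the linear term is $(\lambda+o(1))F(A)$. The event $\Omega^c$ is negligible because $\mathrm E[\mathcal I(A)\mid\mathbf P]\le\rho L$. This proves Proposition 1.

For Theorem 1, let $u=|A\cap A'|/L$. Lemma 3 and the convexity of $\xi$ give
$$2(\alpha-u)\frac{\xi(\alpha)}\alpha-o(1)\le\mathrm E\big(F(A)-F(A')\big)^2\le2\xi(\alpha)+o(1).$$
Apply Lemma 1(a) twice. For the upper bound, compare with $\binom ms\le(em/s)^s$ independent $\mathcal N(0,\xi(\alpha))$ variables. For the lower bound, compare with $\sqrt{\xi(\alpha)/(\alpha L)}\sum_{i\in A}\gamma_i$, where the $\gamma_i$ are independent standard normals. The sum of the $s$ largest $\gamma_i$ has mean $m\phi(z_0)+o(L)$. This proves the bounds on $G^*$.

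On $\Omega$ and given $\mathbf P$, the throughput $\mathcal I(A)$ is a sum of $s$ independent sub-Gaussian terms with proxy $O(1/L)$. A union bound gives $G^*\le G^\circ\le G^*+O(\sqrt L)$. ∎

### D. Proof of Theorem 2: Converse

We may fix a seed for which $\mathcal G_L$ has conditional probability $1-o(1)$ and the gain is at least its average minus $o(\sqrt L)$. So assume that the scheduler is deterministic.

For a vector $x$ with entries in $[0,1]$ and $\|x\|_1\le s$, let $F(x)$ be the average of $F(J)$ when $J$ contains each $i$ independently with probability $x_i$. It is regular, and Lemma 3 gives
$$\operatorname{Cov}(F(x),F(y))=\xi(\langle x,y\rangle)+o(1).\tag{6}$$
This remains true in any larger pool of $O(L)$ independent users.

**Step 1: Revealing the users.** Run the scheduler on two inputs that share their first $n$ columns and are otherwise independent. Call the outputs $A,A'$, and put $O_n=|A\cap A'\cap\{1,\dots,n\}|/L$.

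Restrict $O_n$ to pairs of inputs that both lie in $\mathcal G_L$. There, changing $d$ columns changes $O_n$ by at most $2\epsilon_L+d/(K_L\sqrt L)$. By infimal convolution, $O_n$ is within $2\epsilon_L$ on this set of a function with bounded differences $1/(K_L\sqrt L)$. The Efron–Stein inequality gives $\operatorname{Var}O_n=o(1)$, uniformly in $n$.

Replacing one column shows that $\mathrm EO_{n+1}-\mathrm EO_n=o(1)$. Also $O_0=0$ and $O_m=s/L$. Fix $N$, and put $u_j=j\alpha/N$ and $t_j=\xi'(u_j)$. We can choose $0=n_0<\dots<n_N=m$ with $\mathrm EO_{n_j}\to u_j$.

Let $\mathcal F_j$ be generated by the first $n_j$ users. Define $x_i^j=\Pr(i\in A\mid\mathcal F_j)$ for $i\le n_j$, and $x_i^j=0$ otherwise. Then $x^0=0$ and $x^N=1_A$. Let $\mu_{ij}$ be the conditional law of $x_i^j$ given $\mathcal F_{j-1}$. Put
$$\tau_{ij}=\begin{cases}t_j-t_{j-1},&i\le n_{j-1},\\ t_j,&n_{j-1}<i\le n_j,\end{cases}\qquad\mathfrak m(\mu)=\max\mathrm E[X\gamma],$$
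where the maximum is over couplings of $X\sim\mu$ and $\gamma\sim\mathcal N(0,1)$. Steps 2 and 3 prove
$$\mathrm EF(x^j)-\mathrm EF(x^{j-1})\le L^{-1/2}\sum_{i\le n_j}\sqrt{\tau_{ij}}\;\mathrm E\,\mathfrak m(\mu_{ij})+o(\sqrt L).\tag{7}$$

**Step 2: Branching.** Fix a large $k$. In Steps 2 and 3, $C$ does not depend on $k$, and $L\to\infty$ is taken first. We write $o_k(1)$ for quantities that vanish as $k\to\infty$.

Keep the first $n_{j-1}$ users, and make $k$ independent copies of users $n_{j-1}+1,\dots,n_j$. This gives copies $x_1,\dots,x_k$ of $x^j$, viewed as vectors on the enlarged pool. Write $x_{a,i}$ for the entry of $x_a$ at its own copy of user $i$, and put $y=x^{j-1}$.

Each inner product among these vectors is a conditional expectation of a copy of $O_{n_j}$ or $O_{n_{j-1}}$. Hence, with high probability, the following hold to within $k^{-2}$:
$$\langle x_a,x_a\rangle\approx u_j,\qquad\langle x_a,x_b\rangle,\ \langle x_a,y\rangle,\ \langle y,y\rangle\approx u_{j-1}\quad(a\ne b).\tag{8}$$

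Round all entries down to multiples of $h=k^{-3/4}$. Couple the random sets before and after rounding, and apply (5) within each copy. This shows that rounding changes $\mathrm EF(x_a)$ and $\mathrm EF(y)$ by at most $C\sqrt{hL}+o(\sqrt L)$.

A *configuration* is any deterministic tuple obtained by rounding vectors that have these supports, have $\ell^1$ norms at most $s$, and satisfy (8). Every configuration satisfies (8) to within $Ch$, and has $|\sum_a(x_a-y)|^2\le Ck$. Its *profile* consists of $y$ and, for each $i$, the empirical law $\hat\mu_i$ of $x_{1,i},\dots,x_{k,i}$. There are at most $\exp(CLk\log k)$ configurations, but at most $\exp(CLk^{3/4}\log k)$ profiles.

**Step 3: Comparison with a linear process.** For a configuration, put
$$S=\sum_a\big(F(x_a)-F(y)\big),\qquad\nu=kL^{-1/2}\sum_i\sqrt{\tau_{ij}}\,\mathfrak m(\hat\mu_i).$$
By (6) and Taylor expansion at $u_{j-1}$,
$$\operatorname{Var}S=t_{j-1}\Big|\sum_a(x_a-y)\Big|^2+O(k+k^2h^2)\le Ck.\tag{9}$$

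Now take two configurations with the same profile, and let $e_a=x_a-x_a'$. By (6),
$$\mathrm E(S-S')^2=\sum_{a,b}\big[\xi(\langle x_a,x_b\rangle)+\xi(\langle x_a',x_b'\rangle)-2\xi(\langle x_a,x_b'\rangle)\big]+o(1).$$
Replace $\xi$ by its tangent at $u_j$ when $a=b$, and by its tangent at $u_{j-1}$ otherwise. The first two terms change by $O(h^2)$. By convexity, the negative term can only increase. Therefore
$$\mathrm E(S-S')^2\le t_{j-1}\Big|\sum_ae_a\Big|^2+(t_j-t_{j-1})\sum_a|e_a|^2+C\sqrt k .$$
On the shared users, $\sum_ae_a=0$, because the profiles agree. On the new users, the $e_a$ have disjoint supports. Thus
$$\mathrm E(S-S')^2\le L^{-1}\sum_{a,i}\tau_{ij}e_{a,i}^2+C\sqrt k.\tag{10}$$

Define the Gaussian process
$$\hat S=L^{-1/2}\sum_{a,i}\sqrt{\tau_{ij}}\,x_{a,i}\gamma_{a,i}+C'\sqrt k\,\gamma_{\rm profile},$$
where all the $\gamma$'s are independent standard normals. Take $C'$ large. Then the hypothesis of Lemma 1(a) holds with $\delta=C\sqrt k$, by (10) for equal profiles and by (9) for different ones. So
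$$\mathrm E\max(S-\nu)\le\mathrm E\max(\hat S-\nu)+Ck^{3/4}\sqrt{L\log k}+o(\sqrt L).$$

Let $\hat\gamma_i$ be the empirical law of $\gamma_{1,i},\dots,\gamma_{k,i}$, and let $W_p$ denote Wasserstein distance. Since the entries lie in $[0,1]$, every configuration satisfies
$$\frac1k\sum_ax_{a,i}\gamma_{a,i}\le\mathfrak m(\hat\mu_i)+W_1\big(\hat\gamma_i,\mathcal N(0,1)\big).$$
The last term has mean $o_k(1)$. The maximum of the profile term in $\hat S$ has mean at most $Ck^{7/8}\sqrt{L\log k}$. Hence
$$\mathrm E\max(S-\nu)\le o_k(1)\,k\sqrt L+o(\sqrt L).$$

Apply this to the random configuration of Step 2. There, $\hat\mu_i$ is the rounded empirical law of $k$ conditionally independent samples from $\mu_{ij}$. The functional $\mathfrak m$ is 1-Lipschitz in $W_2$, so $\mathrm E\,\mathfrak m(\hat\mu_i)\le\mathrm E\,\mathfrak m(\mu_{ij})+o_k(1)$ uniformly. Dividing by $k$ and letting $k\to\infty$ proves (7).

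**Step 4: Constructing a feasible system.** Choose a user $I$ uniformly and independently, and put $\chi=1_{I\in A}$. Define $j_0$ by $n_{j_0-1}<I\le n_{j_0}$.

For $j\ge j_0$, use independent randomization to couple $x_I^j$ optimally with a standard normal $\gamma_j$, conditionally on $I$ and $\mathcal F_{j-1}$. Then $\gamma_j$ is independent of $I$, of $\mathcal F_{j-1}$, and of the earlier $\gamma$'s. Set
$$B_{t_{j_0}}=\sqrt{t_{j_0}}\,\gamma_{j_0},\qquad B_{t_j}-B_{t_{j-1}}=\sqrt{t_j-t_{j-1}}\,\gamma_j\quad(j>j_0).$$
Fill in with independent Brownian bridges, and continue independently after $T$.

Let the filtration reveal $I$ and $\mathcal F_{j_0-1}$ at time zero, $B$ continuously, and $\mathcal F_j$ at time $t_j$ for $j\ge j_0$. Then $B$ is a Brownian motion in this filtration, and $M_{t_j}=x_I^j$ on $\{I\le n_j\}$. It follows that $\beta\,\mathrm EM_{t_j}^2\ge u_j-o(1)$. Summing (7) gives
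$$\mathrm EF(A)/\sqrt L\le\beta\,\mathrm E[\chi B_T]+o(1).$$

Two adjustments make the system exactly feasible. First, use a coin revealed at time zero to change $\chi$ with probability $o(1)$, so that $\beta\,\mathrm E\chi=\alpha$. For large $L$ we still have $\beta\,\mathrm EM_{t_j}^2\ge u_{j-1}$ and $M_T=\chi$.

Second, put $\delta=2\max_j(t_j-t_{j-1})$. Advance the filtration by $\delta$, and replace $B_t$ by $B_{t+\delta}-B_\delta$. Now (1) holds, and the value has changed by at most $\beta\sqrt\delta$. Therefore
$$\limsup\mathrm EF(A)/\sqrt L\le\mathcal E+\beta\sqrt\delta .$$
Let $N\to\infty$ and apply Proposition 1. ∎

### E. Proof of Theorem 2: Achievability

We use the notation of Section IV. Let $U$ collect the independent uniform variables used to draw the $x_i^j$ and the trial sets. Together, $U$ and $\omega^1,\dots,\omega^j$ determine $x^0,\dots,x^j$ and the trial sets through level $j$. Given $U$, the density of $(\omega^1,\dots,\omega^j)$ is
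$$p_j(\omega)=\mathrm E\prod_{l\le j}\prod_i\ell(\omega_i^l-z_i^l).\tag{11}$$
The expectation is over the reports and the $\zeta^l$. In it, $(\omega,U)$ is frozen, so the trial sets and the $\Lambda_l$ are deterministic.

Define the *ideal law* by replacing the $z_i^l$ with independent $\mathcal N(0,\tau_l)$ variables. Under this law the users are independent, and $(x_i^l,\Theta_l(\omega_i^l))_l$ is distributed as $(M_l,\Delta_l)_l$.

Assign level $l$ to $x^l$ and to each $1_{J^{l,a}}$. Call $(\omega,U)$ *$\delta$-typical through $j$* if the following hold to within $\delta$ for the vectors of levels at most $j$:

- Each vector has $\ell^1$ norm, divided by $L$, equal to $\alpha$.
- Vectors of levels $l,l'$ have inner product $u_{l\wedge l'}$, except for a trial set paired with itself.

For fixed $\delta$, Hoeffding's inequality shows that typicality fails with ideal probability at most $e^{-c\delta^2L}$ for large $L$.

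**Step 1: The scores behave ideally.** Freeze a path that is $o(1)$-typical through $j-1$. Since $k\to\infty$, we have $|k^{-1}\sum_a1_{J^{l,a}}-x^l|=o(1)$ for $l<j$. For bounded $v,w$ and $l,l'<j$, Lemma 3 gives
$$L\operatorname{Cov}\big(\langle v,d^l\rangle,\langle w,d^{l'}\rangle\big)=\xi'(u_{l\wedge l'})\langle v,w\rangle+\xi''(u_{l\wedge l'})\langle v,x^{l'}\rangle\langle w,x^l\rangle+o(1).\tag{12}$$
For $r\le j$, the operator $\Lambda_r$ is bounded on $\ell^\infty$. It is within $o(1)$ of the orthogonal projection onto the span of $x^0,\dots,x^{r-1}$.

Consider the covariance of $z^r$ and $z^{r'}$, with $r'\le r\le j$. The factor $I-\Lambda_r$ removes the second term of (12). Differencing the first term leaves zero if $r'<r$, and $\tau_r\langle v,(I-\Lambda_r)w\rangle$ if $r'=r$. In the latter case the noise $\zeta^r$ adds $\tau_r\langle v,\Lambda_rw\rangle$. Hence
$$L\operatorname{Cov}\big(\langle v,z^r\rangle,\langle w,z^{r'}\rangle\big)=1_{r=r'}\,\tau_r\langle v,w\rangle+o(1).$$

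These are the ideal covariances. The function $\log\ell$ has bounded first and second derivatives, so Lemma 1(b) applies to (11). Uniformly over such paths, $p_j$ is at most $e^{o(L)}$ times the ideal density.

At level zero the actual and ideal laws agree. By induction on $j$, the actual path is $o(1)$-typical through $n$ with high probability. The density bound also shows that any event in $(\omega,U)$ of exponentially small ideal probability has actual probability $o(1)$.

**Step 2: The gain.** Freeze a typical path and let $A=\{i:x_i^n=1\}$. Since $|\Lambda_jx^n-x^{j-1}|=o(1)$, Lemma 3 gives
$$\operatorname{Cov}\big(F(A),\sqrt L\langle w,z^j\rangle\big)=\tau_j\langle w,x^n-x^{j-1}\rangle+o(1).$$
So the regular function
$$f_0=F(A)-\sqrt L\sum_j\langle x^n-x^{j-1},z^j\rangle$$
has covariance $o(1)$ with every $\sqrt L\langle w,z^j\rangle$.

Insert the factor $e^{-\theta\sqrt LF(A)}$ in (11), with $0<\theta<1$. Apply Lemma 1(b), taking $\hat f_0$ independent of the ideal scores and of the same variance as $f_0$. Then integrate over typical $(\omega,U)$. Since the ideal users are independent,
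$$\mathrm E\big[1_{\rm typical}\,e^{-\theta\sqrt LF(A)}\big]\le e^{C\theta^2L+o(L)}\Big(\mathrm E_{\rm ideal}\,e^{-\theta\sum_j(M_n-M_{j-1})z_j}\Big)^m\le e^{-\theta\mathcal E'L+C\theta^2L+o(L)}.$$
Here $z_j$ is the score of one ideal user, and $\mathcal E'=\beta\,\mathrm E_{\rm ideal}[\chi\sum_jz_j]$. Markov's inequality with small $\theta$ gives $F(A)\ge(\mathcal E'-o(1))\sqrt L$ with high probability. Correcting the size of $A$ changes $o(L)$ users, and costs $o(\sqrt L)$ by (5).

As the scale of $\ell$ tends to zero, $\mathrm E_{\rm ideal}|z_j-\Delta_j|\to0$. Therefore
$$\mathcal E'\to\beta\,\mathrm E\Big[\chi\sum_j\Delta_j\Big]\ge\sqrt{1-\epsilon}\,(\mathcal E-\epsilon).$$
Proposition 1 gives the stated gain, after renaming $\epsilon$.

**Step 3: Robustness.** Each $x_i^j$ is a fixed measurable function of a finite-dimensional record, consisting of $\omega_i^1,\dots,\omega_i^j$ and the uniforms used to draw $x_i^0,\dots,x_i^j$. Given $\delta>0$, Lusin's theorem provides a compact set of records, of ideal probability at least $1-\delta$, on which this function is uniformly continuous. With high probability, the following all hold:

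- The path is typical, $|\zeta^j|\le C$, and (5) holds for the unmodified $F$.
- At each level, all but $2\delta m$ records lie in the compact set. This follows from Step 1.
- For each trial set of level $j$, at most $3\delta m$ users $i$ have their sampling uniform within $\delta$ of $x_i^j$.

Let $\mathcal G_L$ impose these conditions for $\delta=1,1/2,\dots,1/N_L$, where $N_L\to\infty$ slowly enough that $\Pr(\mathcal G_L)\to1$.

Take two inputs in $\mathcal G_L$ that have the same seed and differ on a set $E$ of at most $L^{3/4}$ users. They have the same $x^0$. Suppose that their vectors $x^l$, $l<j$, differ by $o(L)$ in $\ell^1$. By the third condition, corresponding trial sets differ in $o(L)$ users.

If $J$ avoids $E$ and $v$ vanishes on $E$, then $\partial_vF(J)$ is the same for both inputs. Applying (5) to each input therefore shows that the vectors $d^l$ differ by $o(L)$ in $\ell^1$. It also shows that $\|d^l\|_1=O(L)$, and that $\langle v,d^l\rangle=o(1)$ for bounded $v$ with $\|v\|_1=o(L)$. These two facts control the effect of the change in $\Lambda_j$.

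Thus $z^j$, and with it $\omega^j$, changes by $o(L)$ in $\ell^1$. By the second condition, so does $x^j$. Induction shows that the two outputs differ in $o(L)$ users. ∎

### F. Proof of Theorem 3

**Many users, lower bound.** Reveal a uniform $V\in[0,\alpha]$ at time zero. Let $\chi$ indicate the event $B_{\xi'(V)}>z_0\sqrt{\xi'(V)}$. On $\{V\le u\}$, the value of $\chi$ is known by time $\xi'(u)$, so (1) holds. Hence, for all $\alpha$ and $\beta$,
$$\mathcal E\ge\frac{\beta\phi(z_0)}\alpha\int_0^\alpha\sqrt{\xi'(u)}\,du .$$
The prefactor is asymptotic to $\sqrt{2\log\beta}$.

**Many users, upper bound.** Take any feasible system. Let $\Pr^*$ and $\mathrm E^*$ denote conditioning on $\chi=1$, so that the value is $\alpha\,\mathrm E^*B_T$. Put $t_j=\xi'(j\alpha/N)$ for $1\le j\le N$, and $b=\log(\beta/\alpha)$. Let $\tau$ be the first $t_j$ with $M_{t_j}\ge\epsilon$, or $T$ if there is none.

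On $\{\chi=1\}$ we have $M_\tau\ge\epsilon$. The conditional Cauchy–Schwarz inequality therefore gives $\mathrm E^*[B_T-B_\tau]\le\sqrt{T/\epsilon}$. The density of $\Pr^*$ is at most $e^b$, so $\mathrm E^*(B_{t_j}-\sqrt{2bt_j})_+\le\sqrt T$. Thus
$$\mathrm E^*B_T\le\sqrt{2b}\;\mathrm E^*\sqrt\tau+N\sqrt T+\sqrt{T/\epsilon}.$$
By (1),
$${\Pr}^*(\tau\le t_j)\ge\mathrm E^*M_{t_j}-\epsilon=\frac\beta\alpha\,\mathrm EM_{t_j}^2-\epsilon\ge\frac jN-\epsilon .$$
So $\mathrm E^*\sqrt\tau\le N^{-1}\sum_j\sqrt{t_j}+\epsilon\sqrt T$. Let $\beta\to\infty$, then $N\to\infty$ and $\epsilon\to0$. This proves part 1.

**Heavy load.** Put $u_j=\min(\alpha,1-2^{-j})$ and $t_j=\xi'(u_j)\le2\cdot8^j$. By (1),
$$\mathrm E|\chi-M_{t_j}|=2\,\mathrm E[M_{t_j}(1-M_{t_j})]\le2^{1-j}/\beta .$$
Hölder's inequality with exponents $4/3$ and $4$ gives
$$\mathrm E[\chi(B_{t_{j+1}}-B_{t_j})]=\mathrm E[(\chi-M_{t_j})(B_{t_{j+1}}-B_{t_j})]\le C\,2^{-3j/4}\,2^{3j/2}.$$
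Summing over the $j$ with $2^j<1/(1-\alpha)$ proves part 2.

**Greedy rules.** Take any partition $0=u_0<\dots<u_N=\alpha$. Put $\delta_j=u_j-u_{j-1}$ and $v_j=\xi(u_j)-\xi(u_{j-1})$. We show that
$$\limsup\frac G{\lambda\sqrt L}\le\sum_j\sqrt{2v_j\delta_j\log(e\beta/\delta_j)}.\tag{13}$$

For $|J|\le s$, let $\bar F(J)$ be the conditional mean of $F(A)$ given $\mathbf X_J$, where $A\supset J$ is any fixed set of size $s$. By Lemma 3, $\operatorname{Var}\bar F(J)=\xi(|J|/L)+o(1)$.

Choose batch boundaries at $u_jL+o(L)$ selected users. Let $J$ and $K$ be disjoint, where $J$ has the size at boundary $j-1$ and $J\cup K$ has the size at boundary $j$. Given $\mathbf X_J$, the increment $Y(J,K)=\bar F(J\cup K)-\bar F(J)$ is a centered regular function of $\mathbf X_K$. Its conditional variance is a conditional mean of $\Gamma$. It is therefore $O(1/L)$-Lipschitz in $Z$, and its mean is $v_j+o(1)$. With high probability, all these conditional variances are at most $v_j+\epsilon$. Call $J$ *good* if its conditional variance satisfies this bound.

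Let $J_K$ be the set that the rule has chosen at boundary $j-1$ when $K$ is deleted from the pool. It does not depend on the reports of the users in $K$. Suppose the actual run chooses $J$ and then $K$. Then $J=J_K$, because deleting unchosen candidates changes no earlier choice. By (2), the actual pair satisfies
$$\mathrm E\big[1_{J\text{ good}}\,e^{\theta\sqrt LY(J,K)}\big]\le\sum_{K}\mathrm E\big[1_{J_K\text{ good}}\,e^{\theta\sqrt LY(J_K,K)}\big]\le\binom m{|K|}e^{\theta^2(v_j+\epsilon)L/2+o(L)}.$$
Chernoff's bound, summation over $j$, and Proposition 1 give (13).

Part 3 follows from (13). For $\beta\to\infty$, use a uniform partition and then refine it. For $\alpha\to1$, use the dyadic partition above, for which the $j$-th term is $O(\sqrt{j\,2^j})$. ∎
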